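\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\ex}{ex}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\lp}{\lambda^{(p)}}
\newcommand{\bx}{\mathbf x}

\title{\bf Spectral Tur\'an Problems for Arbitrarily Many\\ Disjoint Expanded Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_{k+1}^{(r)}$ be the $r$-uniform expansion of $K_{k+1}$, and let $m$ be its order. Ni, Cheng, Wang and Kang proved that, for fixed $t$, $p\ge r$ and large $n$, the join $K_{t-1}^r\vee T_r(n-t+1,k)$ has the largest $p$-spectral radius among $n$-vertex $r$-graphs with no $t$ disjoint copies of $K_{k+1}^{(r)}$. We first extend this to all $p>1$, to $t$ linear in $n$, and to expansions of color-critical graphs. Our main theorem treats the whole range $1\le t\le n/m$ when $k$ is large. The join is the unique extremal hypergraph below a threshold $t_0=\bigl(1-\frac{r-1}{2(1-1/p)k}+O(k^{-2})\bigr)\frac nm$ and is not extremal above it. Above $t_0$, all copies of $K_{k+1}^{(r)}$ in an extremal hypergraph lie in a set of $mt-1$ vertices, which spans a complete hypergraph when $p\le r$. There we determine the maximum exactly for $p\le r-1$ and asymptotically for all other $p$. The case $p=\infty$ is a density Corr\'adi--Hajnal theorem for expanded cliques. The assumption that $k$ is large cannot be removed.
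\end{abstract}

\section{Introduction}

The Tur\'an number $\ex(n,\cF)$ of an $r$-uniform hypergraph (or $r$-graph) $\cF$ is the largest size of an $\cF$-free $r$-graph of order $n$. Spectral Tur\'an problems ask the same question for an eigenvalue. For an $r$-graph $\cH$ of order $n$ and $\bx\in\mathbb R^n$, put
\[
P_{\cH}(\bx)=r!\sum_{e\in E(\cH)}\prod_{v\in e}x_v .
\]
Following Keevash, Lenz and Mubayi \cite{KLM} and Nikiforov \cite{Nik}, the \emph{$p$-spectral radius} of $\cH$ is $\lp(\cH)=\max_{\|\bx\|_p=1}P_{\cH}(\bx)$. A nonnegative maximizer is called an \emph{eigenvector}. For $1<p<\infty$ it satisfies
\begin{equation}\label{eq:eigen}
\lp(\cH)x_v^{p-1}=(r-1)!\sum_{e\ni v}\ \prod_{u\in e\setminus\{v\}}x_u\qquad\text{for every vertex } v.
\end{equation}
Up to a constant factor, $\lambda^{(r)}$ is the usual spectral radius. We allow $p=\infty$, where $\lambda^{(\infty)}(\cH)=r!\,e(\cH)$ and the eigenvector is taken to be the all-ones vector.

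Let $k\ge r\ge3$. We write $K_n^r$ for the complete $r$-graph. The edges of the complete $k$-partite $r$-graph $K_k^r(n_1,\dots,n_k)$ are the $r$-sets with at most one vertex in each class, and $T_r(n,k)$ is the balanced one of order $n$. The \emph{join} $\cH_1\vee\cH_2$ is the disjoint union of $\cH_1$ and $\cH_2$ together with all $r$-sets meeting both. The \emph{expansion} $F^{(r)}$ of a graph $F$ arises by giving each edge $r-2$ new vertices of its own, and $V(F)$ is its \emph{core}. Throughout the paper,
\[
m=|V(K_{k+1}^{(r)})|=k+1+(r-2)\binom{k+1}2,\qquad \cJ(n,t)=K_{t-1}^r\vee T_r(n-t+1,k).
\]

Building on work of Mubayi \cite{Mub}, Pikhurko \cite{Pik} proved that $T_r(n,k)$ is the largest $K_{k+1}^{(r)}$-free $r$-graph for large $n$. Gerbner \cite{Ger} showed that, for fixed $t$, the join $\cJ(n,t)$ has the most edges when $t$ disjoint expansions of color-critical graphs of chromatic number $k+1$ are forbidden. (A graph is \emph{color-critical} if deleting some edge lowers its chromatic number.) The general theorem of Hou, Li, Liu, Yuan and Zhang \cite{HLLYZ} allows $t$ to be a small multiple of $n$. For $K_{k+1}^{(r)}$ its range is $t=O(n/k^5)$, whereas the problem is nontrivial up to $t=n/m=\Theta(n/k^2)$. Results for the whole range of $t$ are harder to obtain. Allen, B\"ottcher, Hladk\'y and Piguet \cite{ABHP} proved one for triangles. For a single edge the question is the Erd\H os matching conjecture; see \cite{CSW} for recent progress.

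On the spectral side, the case $t=1$ was treated by Liu, Ni, Wang and Kang \cite{LNWK} and by Zheng, Li and Fan \cite{ZLF}; see also \cite{ZLS}. For graphs, Zheng, Jin, Chen and Zhang \cite{ZJCZ} handled a fixed number of disjoint color-critical graphs for every $p>1$. The closest earlier result is due to Ni, Cheng, Wang and Kang \cite[Theorem 1.2]{NCWK}: if $p\ge r$, $t$ is fixed and $n$ is large, then $\cJ(n,t)$ is the only $tK_{k+1}^{(r)}$-free $r$-graph of order $n$ with maximum $p$-spectral radius.

Our first theorem extends this result for every $k\ge r$.

\begin{theorem}\label{thm:linear}
Let $k\ge r\ge3$, $f\ge k+1$ and $1<p<\infty$. There is $c>0$ such that the following holds for all large $n$ and $1\le t\le cn$. Let $F_1,\dots,F_t$ be color-critical graphs of chromatic number $k+1$ and order at most $f$. Then $\cJ(n,t)$ is the unique $r$-graph of maximum $p$-spectral radius among the $n$-vertex $r$-graphs that do not contain vertex-disjoint copies of $F_1^{(r)},\dots,F_t^{(r)}$.
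\end{theorem}

For larger $t$ we need a second construction. Split the $n$ vertices into a set $X$ of size $mt-1$ and a set $B$. Take a balanced partition $B=B_1\cup\dots\cup B_k$ and disjoint sets $A_1,\dots,A_k\subseteq X$ of size $a\ge0$, with union $A$. The edges of $\cG(n,t,a)$ are the $r$-sets $e$ with $|e\cap(A_i\cup B_i)|\le1$ for all $i$ such that
\[
e\subseteq X,\qquad\text{or}\qquad e\subseteq A\cup B\ \text{ and }\ |e\cap A|\le1 .
\]
A copy of $K_{k+1}^{(r)}$ meeting $B$ would have a core vertex in $B$, and hence its whole core in $A\cup B$. This is impossible, so $\cG(n,t,a)$ is $tK_{k+1}^{(r)}$-free. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $r\ge3$ and $p_0>1$, let $k\ge k_0(r,p_0)$ and $n\ge n_0(r,p_0,k)$, and let $p_0\le p\le\infty$. There is an integer
\[
t_0=\Bigl(1-\frac{r-1}{2(1-1/p)k}+O(k^{-2})\Bigr)\frac nm
\]
with the following property. Let $1\le t\le n/m$, and let $\cH$ have the maximum $p$-spectral radius among all $n$-vertex $tK_{k+1}^{(r)}$-free $r$-graphs. Then $\cH\cong\cJ(n,t)$ if $t<t_0$, and $\cH\not\cong\cJ(n,t)$ if $t>t_0$. Whenever $\cH\not\cong\cJ(n,t)$, the following hold.
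\begin{itemize}
\item[(1)] All copies of $K_{k+1}^{(r)}$ in $\cH$ lie in one set $X$ of $mt-1$ vertices.
\item[(2)] $\lp(\cH)=(1+O_k(n^{-1}))\max_a\lp(\cG(n,t,a))$.
\item[(3)] If $p\le r$, then $\cH[X]$ is complete and $\lp(\cH)=(1+O_k(n^{-r}))\lp(K^r_{mt-1})$. If $p\le r-1$, then $\lp(\cH)=\lp(K^r_{mt-1})$.
\end{itemize}
\end{theorem}

Here and below, implied constants depend only on $r$ and $p_0$, except that those in $O_k$ may also depend on $k$. Taking $p=\infty$ gives a density Corr\'adi--Hajnal theorem.

\begin{corollary}
Let $r\ge3$, $k\ge k_0(r)$ and let $n$ be large. For all $1\le t\le n/m$,
\[
\ex(n,tK_{k+1}^{(r)})=\max\Bigl\{e(\cJ(n,t)),\ \max_a e(\cG(n,t,a))\Bigr\}+O_k(n^{r-1}).
\]
There is $t_0=\bigl(1-\frac{r-1}{2k}+O(k^{-2})\bigr)\frac nm$ such that $\cJ(n,t)$ is the unique extremal $r$-graph for $t<t_0$ and is not extremal for $t>t_0$.
\end{corollary}

The sets $A_i$ matter here. When $|B|$ is linear in $n$, they create $\Theta_k(an^{r-1})$ edges and destroy only $O_k(a^2n^{r-2})$. So the disjoint union of $K_{mt-1}^r$ and $T_r(n-mt+1,k)$ is then not even asymptotically extremal.

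\begin{remark}
The condition $p>1$ is necessary, since $K_{m-1}^r$ is $K_{k+1}^{(r)}$-free and $\lambda^{(1)}(K^r_{m-1})>\lambda^{(1)}(T_r(n,k))$.

A lower bound on $k$ in Theorem \ref{thm:main} is necessary as well. Let $p=\infty$, $k=r=3$ and $t=\lfloor0.07n\rfloor$. The triples meeting a fixed $(3t-1)$-set form a $tK_4^{(3)}$-free $3$-graph of density above $0.5$, while $\cJ(n,t)$ and all $\cG(n,t,a)$ have density below $0.4$.

In fact $k_0>r^2/2$ for large $r$. Let $r\le k\le r^2/2$, $mt\sim(1-1/r)n$ and $i=\lfloor r/2\rfloor$. The $r$-sets with at least $i$ vertices in a fixed set of size $(i-2)\binom{k+1}2t-1$ form a $tK_{k+1}^{(r)}$-free $r$-graph. Its density tends to $1/2$ as $r\to\infty$, while our two constructions have density at most $1/e+o(1)$.

We do not determine the extremal hypergraphs for small $k$ and $t>cn$, nor the exact maximum for $t\ge t_0$ and $p>r-1$.
\end{remark}

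\section{Preliminaries}

We identify a hypergraph with its edge set. We put $q=1-1/p$ and $\pi=(k)_r/k^r$, where $(k)_r=k(k-1)\cdots(k-r+1)$. Thus $\pi\ge r!/r^r$ and $1-\pi\le\binom r2/k$. We always assume that $p\ge p_0>1$ and that $n$ is large in terms of $r,p_0,k$. Let $e_j$ denote the $j$th elementary symmetric polynomial. Maclaurin's inequality gives $\lp(K_N^r)=(N)_rN^{-r/p}$. Applied to $e_r$ and $e_2$, it also gives
\begin{equation}\label{eq:mac}
r!\,e_r(a_1,\dots,a_k)\le\pi\Bigl(1-\sum_i(a_i-1/k)^2\Bigr)\qquad\text{if } a_i\ge0,\ \sum_i a_i=1.
\end{equation}

The following stability result is used only for Theorem \ref{thm:linear}.

\begin{lemma}[{\cite[Theorem 1.1]{NCWK}}]\label{lem:stab}
Let $\chi(F)=k+1$, $1<p<\infty$ and $\varepsilon>0$. There is $\zeta>0$ such that, for large $n$, every $n$-vertex $F^{(r)}$-free $r$-graph with $p$-spectral radius above $\lp(T_r(n,k))-\zeta n^{rq}$ differs from a copy of $T_r(n,k)$ in at most $\varepsilon n^r$ edges.
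\end{lemma}

We need Kahn's form of the Frankl--R\"odl--Pippenger theorem, and a special case of the asymmetric local lemma.

\begin{lemma}[\cite{Kahn}]\label{lem:kahn}
For every $h$ and $\varepsilon>0$ there is $\zeta>0$ with the following property. Suppose that a hypergraph with edges of size at most $h$ has a fractional matching of total value $N$, in which the edges through any two distinct vertices have total value at most $\zeta$. Then it has a matching of size at least $(1-\varepsilon)N$.
\end{lemma}

\begin{lemma}[see \cite{MR}]\label{lem:lll}
Consider finitely many events, each determined by two members of a family of independent random variables. If, for each variable, the probabilities of the events involving it sum to at most $1/8$, then with positive probability no event occurs.
\end{lemma}

Besides the inequalities of Hoeffding and Azuma, we use the following bound. If $\phi_1,\phi_2,\ldots\in[0,1]$ are revealed in turn and their conditional means always sum to at most $M$, then
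\begin{equation}\label{eq:tail}
\Pr\Bigl(\sum\phi_i\ge2M+s\Bigr)\le e^{-s}.
\end{equation}
This follows from Markov's inequality, since $e^\phi\le1+2\phi$ on $[0,1]$.

The next lemma appears in \cite{KNY} for $t=1$, in \cite{NCWK} for $p>9/8$, and in \cite{ZJCZ} for graphs.

\begin{lemma}\label{lem:balance}
Let $1<p\le\infty$, and let $\cJ=K_{t-1}^r\vee K_k^r(n_1,\dots,n_k)$ have order $n$, where all $n_i\ge1$. Every eigenvector of $\cJ$ is positive, and $\lp(\cJ)<\lp(\cJ(n,t))$ unless $\cJ\cong\cJ(n,t)$.
\end{lemma}

\begin{proof}
The support of an eigenvector contains an edge $e$, and every vertex forms an edge with some $r-1$ vertices of $e$. So positivity follows from \eqref{eq:eigen}.

Suppose that the classes $V_1,V_2$ satisfy $n_1\ge n_2+2$. It suffices to show that moving a vertex from $V_1$ to $V_2$ increases $\lp$. By averaging, take an eigenvector with a constant value $x_i$ on $V_i$, and let $s_i=n_ix_i$. With the entries outside $V_1\cup V_2$ fixed, $P_{\cJ}=Q+Cs_1s_2$. Here $C>0$, and $Q$ is a nonnegative combination of elementary symmetric polynomials in the entries on $V_1\cup V_2$. Neither $Q$ nor $C$ depends on how $V_1\cup V_2$ is split.

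If $s_1-s_2>x_1$, which is always so for $p=\infty$, then moving a vertex with its entry increases $s_1s_2$. Otherwise $(n_1-1)x_1\le n_2x_2$, and hence
\[
x_1<\frac{s_1+s_2}{2(n_1-1)}\le\frac{s_1+s_2}{2(n_2+1)}<x_2 .
\]
Use the two middle values on the two new classes. The new entries have the same sum as the old ones and lie strictly between $x_1$ and $x_2$. So they are majorized by the old entries and have smaller $p$-norm. The Schur-concave function $Q$ does not decrease, and neither does $s_1s_2$.
\end{proof}

We shall work with the probability measure given by an eigenvector. Let $\cH$ be an $r$-graph on an $n$-set $V$ with eigenvector $\bx$, and put $y=\bx/\|\bx\|_1$. The \emph{measure} of $S\subseteq V$ is $y(S)=\sum_{v\in S}y_v$, and \emph{samples} are independent vertices with law $y$. The \emph{weight} $w(\cdot)$ of a family of $j$-sets is the probability that $j$ samples form a member of it. Thus $w(\cH)=P_{\cH}(y)$.

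For $|S|\le r$, let $d(S)$ be the probability that $S$ and $r-|S|$ samples form an edge. We set $d=0$ on lists with a repeated vertex, so that $d(S)=\sum_vy_vd(Sv)$ for $|S|<r$. Our greedy arguments rest on two observations. If $d(S)>r\,y(Z)$, then $S$ extends to an edge by vertices outside $Z$. If $d(ab)>1-y(R)^{r-2}$, then $ab$ extends to an edge by vertices of $R$.

\begin{lemma}\label{lem:measure}
Suppose that $\lp(\cH)\ge\lp(T_r(n,k))$, and let $\sigma=\|\bx\|_1/n^q$. Then $\sigma^r$ and $w(\cH)$ lie between $\pi-O(1/n)$ and $1$, and
\[
d(v)^{1/(p_0-1)}\le ny_v\le1+O(1/k)\qquad\text{for all }v\in V.
\]
In particular, $y(S)=O(|S|/n)$ and $y(S)=|S|/n+O(1/k)$ for all $S\subseteq V$.
\end{lemma}

\begin{proof}
H\"older's inequality gives $\sigma\le1$, and $\sigma^rn^{rq}w(\cH)=\lp(\cH)\ge\pi(n)_rn^{-r/p}$. This proves the first assertion. For $p=\infty$ we have $ny_v=1$. For $p<\infty$, equation \eqref{eq:eigen} reads
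\begin{equation}\label{eq:y}
(ny_v)^{p-1}=\frac{d(v)}{w(\cH)\sigma^p},
\end{equation}
which gives the bounds on $ny_v$. The last assertion follows by summing over $S$ and over $V\setminus S$.
\end{proof}

\section{Proof of Theorem \ref{thm:linear}}

In this section $\cH$ is an $r$-graph on $V$ with $\lp(\cH)\ge\lp(\cJ(n,t))$. Lemma \ref{lem:measure} applies, since $T_r(n,k)\subseteq\cJ(n,t)$. We first prove an exact result near the Tur\'an hypergraph, by comparing bad and missing edges as in \cite{Pik,Ger}. Its constants do not depend on $k$, which will matter in Section \ref{sec:main}.

Let $\delta>0$ be sufficiently small in terms of $r$ and $p_0$. Given disjoint sets $V_1,\dots,V_k\subseteq V$, a \emph{missing edge} is a non-edge whose vertices lie in $r$ different sets $V_i$. We call $V_1,\dots,V_k$ a \emph{$\delta$-partition} if
\[
\Bigl|y(V_i)-\frac1k\Bigr|\le\frac1{4k}\ \text{ for all }i,\qquad y\Bigl(V\setminus\bigcup_iV_i\Bigr)\le\frac{\delta^5}k,
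\]
and the missing edges have weight at most $\delta^{10}/k^2$.

Fix a $\delta$-partition, and define $\bar d$ in the same way as $d$, with missing edges in place of edges. Put
\[
U_i=\{v\in V_i:\bar d(v)\le\delta^5/k\},\qquad L=V\setminus\bigcup_iU_i,\qquad N_j(v)=\{u\in U_j:d(uv)\ge\delta^3\}.
\]
Then $y(L)\le2\delta^5/k$. For any $i\ne j$, the probability that $r-2$ samples lie in different sets $U_l$ with $l\ne i,j$ is $\Omega(1)$. A pair $uv$ from two different sets $U_i$ is \emph{dense} if $\bar d(uv)\le\delta$. A dense pair has $d(uv)\ge\delta^3$, and for $v\in U_i$,
\begin{equation}\label{eq:dense}
\sum_{j\ne i}y(\{u\in U_j: uv\text{ is not dense}\})\le\delta^4/k .
\end{equation}

A vertex $v$ is \emph{$i$-normal} if, with probability at most $\delta^2/k$, $r-1$ samples lie in different sets $U_j$ with $j\ne i$ and fail to form an edge with $v$. Every vertex of $U_i$ is $i$-normal, and every $i$-normal $v$ satisfies
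\begin{equation}\label{eq:normal}
y(U_j\setminus N_j(v))=O(\delta^2/k)\qquad(j\ne i).
\end{equation}
A \emph{seed} is one of the following two objects.
\begin{itemize}
\item A vertex $v$ with $y(N_j(v))\ge\delta^3/k$ for all $j$. Its \emph{root} is $v$, and its \emph{candidate sets} are $C_j=N_j(v)$ for $j\in[k]$.
\item An edge with two specified $i$-normal vertices $a,b$, for some $i$. Its roots are $a,b$, and its candidate sets are $C_j=N_j(a)\cap N_j(b)$ for $j\ne i$.
\end{itemize}
By \eqref{eq:normal}, every candidate set has measure at least $\delta^3/k$.

\begin{lemma}\label{lem:local}
If $kt\le\delta^{10}n$ and $\cH$ has a $\delta$-partition without $t$ disjoint seeds, then $\cH\cong\cJ(n,t)$.
\end{lemma}

\begin{proof}
Let $W$ consist of the vertices that are seeds, together with the vertices $v$ that have the following property: with probability at least $\delta^3/k$, $r-1$ samples form an edge with $v$ and two of them lie in the same $U_j$. Put each $v\notin W$ into a class $V_i'$ for which $y(N_i(v))<\delta^3/k$. By \eqref{eq:normal}, $U_i\setminus W\subseteq V'_i$. Let $\cJ_0$ be the join of the complete $r$-graph on $W$ and the complete $k$-partite $r$-graph with classes $V_i'$. Call the edges of $\cH\setminus\cJ_0$ \emph{bad}.

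A bad edge through $v\in V_i'$ has another vertex in $L$, or another vertex in $U_i$, or two other vertices in one $U_j$. So the bad edges through $v$ have weight $O(y_v\delta^3/k)$. Let $A\subseteq L$ be the set of vertices that lie in some $V_i'$ and are not $i$-normal. Then $w(\cJ_0\setminus\cH)\ge y(A)\delta^2/k$. Hence the bad edges meeting $A$ have weight at most $\frac12w(\cJ_0\setminus\cH)$.

Every bad edge avoiding $A$ is a seed. Let $M$ be a maximal matching of such edges. A vertex of $W$ that is not a seed lies in a seed avoiding any given $rt$ other vertices, because these have measure $O(\delta^{10}/k)$. Therefore $|W|+|M|\le t-1$. With $s=t-1-|W|$, the bad edges avoiding $A$ have weight $O(s\delta^3/(kn))$.

The vertices with $y_v\ge1/(2n)$ have measure at least $1/2$, so there are $\Omega(n)$ of them. Move $s$ of them from the classes $V_i'$ to $W$, and let $\cJ_1$ be the resulting join. Every class keeps measure at least $1/(2k)$, so the new edges have weight $\Omega(s/(kn))$. Thus
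\[
w(\cJ_1)\ge w(\cH)+\tfrac12w(\cJ_0\setminus\cH)+\Omega(s/(kn)).
\]
On the other hand, $\lp(\cJ_1)\le\lp(\cJ(n,t))\le\lp(\cH)$ by Lemma \ref{lem:balance}. It follows that $s=0$, that $w(\cJ_0\setminus\cH)=0$, and that $\bx$ is an eigenvector of $\cJ_0\cong\cJ(n,t)$. So $\bx$ is positive. Hence $\cJ_0\subseteq\cH$ and $A=M=\emptyset$, which gives $\cH=\cJ_0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:linear}]
Take $p_0=p$, and choose $c\ll\varepsilon\ll\delta$ small in terms of $r,k,f,p$. Every copy of $F_l^{(r)}$ in $\cJ(n,t)$ meets $K_{t-1}^r$, so an extremal $r$-graph $\cH$ satisfies $\lp(\cH)\ge\lp(\cJ(n,t))$.

Choose disjoint copies of $F_1^{(r)},F_2^{(r)},\dots$ in $\cH$ until some $F_l^{(r)}$ cannot be found. The edges meeting the chosen copies have weight $O(f^2c)$, and deleting them leaves an $F_l^{(r)}$-free $r$-graph. By Lemma \ref{lem:stab}, there is a partition $V_1,\dots,V_k$ such that $\cH$ differs from the corresponding complete $k$-partite $r$-graph in weight $O(\varepsilon)$. By \eqref{eq:mac} and Lemma \ref{lem:measure}, it is a $\delta$-partition. By Lemma \ref{lem:local}, it remains to rule out $t$ disjoint seeds.

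Suppose that they exist. We embed the core $F_l$ using the $l$th seed. Let $ab$ be a critical edge of $F_l$, and properly color $F_l-ab$ with $k$ colors. Then $a$ and $b$ have the same color. If the seed is a vertex, map $a$ to it, and map the other vertices of color $j$ into $C_j$. If the seed is an edge with $i$-normal roots, let $a,b$ have color $i$ and map them to the roots, so that the seed expands $ab$. Then map the other vertices of color $i$ into $U_i$, and those of color $j\ne i$ into $C_j$.

In both cases, choose each image to be unused, outside all seeds, and dense to the earlier non-root images of other colors in $F_l$. By \eqref{eq:dense} this excludes measure at most $f\delta^4/k+O(fc)<\delta^3/k$, so the choice is possible. All pairs that remain to be expanded have $d\ge\delta^3$. We expand them greedily and obtain the forbidden union, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

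In this section $k$ is large, $\cF=K_{k+1}^{(r)}$, and $\cH$ is an extremal $t\cF$-free $r$-graph on $V$. Note that $t\le n/m=O(n/k^2)$. The notation $o(1)$ refers to $k\to\infty$. Put
\[
\gamma=1/\log k,\qquad\alpha=\gamma^{12},\qquad\eta=\alpha^{r+1},\qquad\delta=k^{-0.004},\qquad Y=\{v:d(v)<3\gamma\}.
\]
Since $1-w(\cH)=O(1/k)$, the vertices with $d(v)\le1-\theta$ have measure $O(1/(\theta k))$. In particular, $|Y|=O(n/k)$.

The plan is as follows. We first show that suitable families of $t$ cores extend to $t\cF$, even when almost all vertices are needed (Lemma \ref{lem:complete}). A random greedy process then yields either such a family or a $\delta$-partition (Lemmas \ref{lem:random} and \ref{lem:pack}). This gives $\cH\cong\cJ(n,t)$ whenever
\begin{equation}\label{eq:room}
n-mt\ge|Y|+\gamma n/k
\end{equation}
(Lemma \ref{lem:join}). If \eqref{eq:room} fails, then $\cH$ is almost complete outside $Y$, and we derive (1)--(3) in Lemmas \ref{lem:second}--\ref{lem:smallp}. Finally we locate the threshold.

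A pair $ab$ is \emph{rich} if $d(ab)\ge1-\eta$, and it \emph{absorbs} a vertex $u$ if $d(abu)\ge\gamma$. A \emph{piece} consists of a $(k+1)$-set, its core, and edges of $\cH$ that expand some pairs of the core as in $\cF$. The other pairs of the core are \emph{open}. A piece is \emph{good} if all its open pairs have $d\ge k^{-1/2}$ and at most $k^{1.3}$ of them are not rich. The next lemma is a simple instance of the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.

\begin{lemma}\label{lem:complete}
Suppose that $t$ disjoint good pieces cover at most $k^{-0.7}n$ vertices. Let $E$ be the set of uncovered vertices that are absorbed by fewer than $2\alpha n$ open pairs. If $mt\le n/2$, or if $|E|\le\min\{n-mt,k^{-0.7}n\}$, then $t\cF\subseteq\cH$.
\end{lemma}

\begin{proof}
There are $O(k^{-0.7}n)$ open pairs that are not rich. Expand them greedily, avoiding $E$ if $mt>n/2$. If $mt\le n/2$, then the unused vertices always have measure at least $1/3$, and the rich pairs can be expanded greedily too.

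Let $mt>n/2$, let $N$ be the number of remaining open pairs, and let $R$ be the set of unused vertices outside $E$. Then $|R|\ge(r-2)N$ and $y(R)=1-O(k^{-0.7})$. Every vertex of $R$ is absorbed by at least $\alpha n$ remaining pairs. From now on we use only vertices of $R$.

Reserve $N_1=\lfloor\alpha n/2\rfloor$ pairs. Extend them, one vertex at a time, to $(r-1)$-sets $Q$ with $d(Q)\ge1-2^r\eta$. This is possible by averaging, since the available vertices have measure at least $1/2$. By Lemma \ref{lem:measure}, each $Q$ forms an edge with all but $O(\eta n)$ vertices. Let $E'$ be the set of vertices of $R$ that form an edge with fewer than half of the sets $Q$. Then $|E'|=O(\eta n)$.

For each still unused $u\in E'$, choose a new unreserved pair $ab$ absorbing $u$, and extend $abu$ to an edge. This is possible because $|E'|<\alpha n/2$ and the unavailable vertices have measure $O(\alpha)=o(\gamma)$. Next expand the other unreserved pairs greedily. At least $N_1$ vertices of $R$ remain unused throughout, so their measure is at least $\alpha/3$, and $(\alpha/3)^{r-2}>\eta$.

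Finally, take $N_1$ unused vertices of $R$, and join each to the sets $Q$ with which it forms an edge. This balanced bipartite graph has minimum degree at least $N_1/2$. By Hall's theorem it has a perfect matching, which completes $t\cF$.
\end{proof}

A vertex outside $Y$ is \emph{deficient} for a piece if fewer than $\gamma^{11}k^2$ of its open pairs absorb it. A piece is \emph{useful} if it is good, has at most $2k$ vertices, and its deficient vertices have measure at most $k^{-1.001}$.

\begin{lemma}\label{lem:useful}
If \eqref{eq:room} holds, then there are no $t$ disjoint useful pieces.
\end{lemma}

\begin{proof}
Suppose that there are. They cover $O(n/k)$ vertices, so $mt>n/2$ by Lemma \ref{lem:complete}. A vertex outside $Y$ that is deficient for at most half of the pieces is absorbed by at least $t\gamma^{11}k^2/2\ge2\alpha n$ open pairs. The other vertices outside $Y$ have measure at most $2k^{-1.001}$. Each has $ny_v\ge k^{-o(1)}$ by Lemma \ref{lem:measure}, so there are fewer than $\gamma n/k$ of them. Thus $|E|\le|Y|+\gamma n/k$, and Lemma \ref{lem:complete} gives $t\cF\subseteq\cH$, a contradiction.
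\end{proof}

The next proof is a randomized form of Erd\H os's degree majorization, which F\"uredi \cite{Fur} used to prove stability. The underlying process is the pivot algorithm of \cite{ACN}.

\begin{lemma}\label{lem:random}
Suppose that $\cH$ has no $\delta$-partition. Let $Z\subseteq V$ with $|Z|\le k^{-1.2}n$, and let $\ell:V\to[0,1]$ with $\sum_v\ell(v)\le4kn/m$. Then there is a random useful piece $\Pi$ that always avoids $Z$ and satisfies $\sum_{v\in\Pi}\ell(v)\le k^{0.7}$, such that $\Pr(v\in\Pi)=O_k(n^{-1})$ and $\Pr(u,v\in\Pi)=O_k(n^{-2})$ for all $u\ne v$.
\end{lemma}

\begin{proof}
\textbf{Step 1: an auxiliary graph.}
Let $Q=\{v:d(v)<1-1/(\gamma^2k)\}$, so that $y(Q)=O(\gamma^2)$. Let $z$ be $y$ conditioned on $U=V\setminus(Q\cup Z)$. Since
$y(U)^r(1-P_{\cH}(z))\le1-w(\cH)-y(Q)/(\gamma^2k)$, we get
\begin{equation}\label{eq:Hz}
P_{\cH}(z)\ge\pi+y(Q)/k-O(k^{-2.2}).
\end{equation}
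For every $v\in U$, Markov's inequality gives
\begin{equation}\label{eq:deg}
z(\{u:d(uv)<1/2\})\le3/(\gamma^2k),\qquad z(\{u:uv\text{ is not rich}\})\le k^{-0.99}.
\end{equation}

Call a pair in $U$ \emph{low} if $k^{-1.1}\le d<k^{-1/2}$, and let $\rho$ be the $z$-weight of the low pairs. Select each low pair independently with probability $k^{-0.4}$. By Hoeffding's inequality we can fix a selection of $z$-weight at least $k^{-0.4}\rho-k^{-3}$ in which the selected neighbors of each vertex have $z$-measure at most $k^{-1.38}$. Let $G$ be the graph on $U$ formed by the selected pairs and the pairs with $d\ge k^{-1/2}$. Let $\cK$ be the $r$-graph of its $r$-cliques. By \eqref{eq:deg},
\begin{equation}\label{eq:HK}
P_{\cH\setminus\cK}(z)=O(k^{-1/2}\rho+k^{-2.09}).
\end{equation}
A selected pair and $r-2$ samples from $z$ form a member of $\cK\setminus\cH$ with probability $1-o(1)$. Together with \eqref{eq:Hz} and \eqref{eq:HK}, this gives
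\begin{equation}\label{eq:Kz}
P_{\cK}(z)\ge\pi+y(Q)/k+k^{-0.4}\rho/2-O(k^{-2.09}).
\end{equation}

\textbf{Step 2: the process.}
Let $A_0=U$ and $z^0=z$. In step $i$, choose $v_i$ according to $z$ conditioned on $A_{i-1}$. Let $V_i$ be the set of its non-neighbors in $G[A_{i-1}]$, including $v_i$, and put $A_i=A_{i-1}\setminus V_i$. Obtain $z^i$ from $z^{i-1}$ by moving all the mass of $V_i$ to $v_i$. Let $g_i$ be the $z$-weight of the edges of $G$ inside $V_i$. Stop at the first time $\tau$ with $z(A_\tau)<k^{-3}$ or $\tau=k$.

Write $D_u$ for the partial derivative of $P_{\cK}$ at $z^{i-1}$ in the coordinate $u$. No clique contains $v_i$ and another vertex of $V_i$. So the cliques meeting $V_i$ contribute $z(V_i)D_{v_i}$ to $P_{\cK}(z^i)$.

To $P_{\cK}(z^{i-1})$ they contribute at most $\sum_{u\in V_i}z_uD_u-g_i/2$. Indeed, the sum counts every clique with two vertices in $V_i$ at least twice. These cliques have $z^{i-1}$-weight at least $g_i/2$, because the non-neighbors of each vertex in the support of $z^{i-1}$ have $z^{i-1}$-measure $o(1)$. Hence
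\[
P_{\cK}(z^i)-P_{\cK}(z^{i-1})-g_i/2\ge\sum_{u\in V_i}z_u(D_{v_i}-D_u).
\]
The conditional mean of the right side is a multiple of $\sum z_uz_v(D_v-D_u)$, summed over ordered nonadjacent pairs in $A_{i-1}$. This is zero by symmetry. By \eqref{eq:Kz}, the nonnegative variable
\[
\Psi=1-P_{\cK}(z^\tau)+\tfrac12\sum_{i\le\tau}g_i
\]
therefore has mean at most $1-\pi+O(k^{-2.09})$. By Markov's inequality, the event $\mathcal E=\{\Psi\le1-\pi+k^{-2.05}\}$ has probability at least $k^{-2}$.

Suppose that some outcome in $\mathcal E$ has $z(A_\tau)<k^{-3}$. Add $A_\tau$ to $V_1$, put $V_i=\emptyset$ for $\tau<i\le k$, and let $\cT$ be the complete $k$-partite $r$-graph with classes $V_i$. Then $P_{\cK}(z^\tau)\le P_{\cT}(z)+rk^{-3}$, so \eqref{eq:mac} yields
\[
\sum_i(z(V_i)-1/k)^2+\sum_ig_i=O(k^{-2.05}).
\]
Thus $P_{\cK\setminus\cT}(z)=O(k^{-2.05})$ and $P_{\cK}(z)\le\pi+O(k^{-2.05})$. Now \eqref{eq:Kz} gives $y(Q)=O(k^{-1.05})$ and $k^{-0.4}\rho=O(k^{-2.05})$. By \eqref{eq:HK} we get $P_{\cH\setminus\cT}(z)=O(k^{-2.05})$, and then $P_{\cT\setminus\cH}(z)=O(k^{-2.05})$ by \eqref{eq:Hz}. So $V_1,\dots,V_k$ is a $\delta$-partition, a contradiction.

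Hence on $\mathcal E$ we have $\tau=k$ and $z(A_k)\ge k^{-3}$. Whenever these two conditions hold, choose $v_{k+1}\in A_k$ in the same way. Then $C=\{v_1,\dots,v_{k+1}\}$ is a clique of $G$.

\textbf{Step 3: properties of $C$.}
Let $\Sigma=\sum_{i\le\tau} z(V_i)^2$. Among $r$ samples from $z^\tau$, two given ones coincide at one of $v_1,\dots,v_\tau$ with probability $\Sigma$. Two such coincidences occur together with probability at most $k^{-0.99}\Sigma$. By Bonferroni's inequality, $\binom r2\Sigma(1-O(k^{-0.99}))\le\Psi$. So on $\mathcal E$ we have $\Sigma\le(1+O(k^{-0.99}))/k$. By the Cauchy--Schwarz inequality, $(1-z(A_{i-1}))^2\le i\Sigma$, and therefore
\begin{equation}\label{eq:regular}
z(A_{i-1})\ge\frac{k-i}{4k}
\end{equation}
for all $i\le k-k^{0.02}$.

In any outcome, call step $i$ \emph{regular} if it is performed, $i\le k-k^{0.02}$, and \eqref{eq:regular} holds. On $\mathcal E$, only $O(k^{0.02})$ steps are not regular. Suppose that $\phi_i:U\to[0,1]$ is determined before step $i$ and has $z$-mean at most $\mu$. The conditional means of $\phi_i(v_i)$ over the regular steps sum to $O(\mu k\log k)$. So by \eqref{eq:tail},
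\begin{equation}\label{eq:conc}
\sum_{i\text{ regular}}\phi_i(v_i)\le(1+\mu k)k^{0.01}
\end{equation}
except with probability $\exp(-k^{0.01})$. We claim that, for each of the following statements, the probability that $\mathcal E$ holds and the statement fails is less than $k^{-4}$.
\begin{itemize}
\item[(a)] $\sum_{v\in C}\ell(v)=O(k^{0.02})$.
\item[(b)] Each $v_j$ forms a non-rich pair with $O(k^{0.02})$ earlier vertices.
\item[(c)] $C$ contains $O(k^{0.65})$ low pairs.
\item[(d)] The vertices outside $Y$ absorbed by fewer than $\gamma^{10}k^2/20$ pairs of $C$ have measure at most $k^{-2}$.
\end{itemize}

For (a), apply \eqref{eq:conc} with $\phi_i=\ell$ and $\mu=O(1/k)$. For (b), fix $u\in U$ and let $\phi_i$ indicate the vertices that are not rich to $u$, with $\mu=k^{-0.99}$. Given the earlier steps, $v_j=u$ with probability at most $k^3z_u$. Summing over $u$ and $j$ proves (b). For (c), let $\phi_i$ indicate the vertices forming a selected pair with one of $v_1,\dots,v_{i-1}$, with $\mu=k^{-0.38}$. Then only $O(k^{0.63})$ vertices of $C$ form a low pair with an earlier vertex, and (c) follows from (b).

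For (d), fix $u\notin Y$. The pairs absorbing $u$ have weight at least $2\gamma$, and so $z$-weight at least $\gamma$. Let $N$ be the set of vertices $a\in U$ with $z(\{b:ab\text{ absorbs }u\})\ge\gamma/2$. Then $z(N)\ge\gamma/2$. Put $h=\lfloor\gamma^4k\rfloor$. In the first $2h$ steps, \eqref{eq:deg} gives $z(A_{i-1})\ge1-6\gamma^2$. So $v_i$ falls in any prescribed set of $z$-measure at least $\gamma/2$ with conditional probability at least $\gamma/3$. By Azuma's inequality, except with probability $k\exp(-\Omega(\gamma^2h))$, at least $\gamma h/4$ of $v_1,\dots,v_h$ lie in $N$, and each of these forms a pair absorbing $u$ with at least $\gamma h/4$ of $v_{h+1},\dots,v_{2h}$. Markov's inequality now gives (d).

Condition on $\mathcal E$ and (a)--(d), an event of probability at least $k^{-3}$. Expand the low pairs of $C$ one at a time. For each, use $r-2$ samples conditioned to complete an edge and to avoid $Z$ and all vertices chosen so far. This condition has probability at least $k^{-1.1}-O(k^{-1.2})$. By (a)--(d), the resulting piece $\Pi$ is useful and $\sum_{v\in\Pi}\ell(v)\le k^{0.7}$. We made $O(k)$ choices from laws with point masses $O_k(1/n)$, and conditioned only on events of probability at least $k^{-3}$. This gives the two probability bounds.
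\end{proof}

\begin{lemma}\label{lem:pack}
If $\cH$ has no $\delta$-partition, then it has at least $n/m$ disjoint useful pieces.
\end{lemma}

\begin{proof}
We build a fractional matching of useful pieces in $T$ rounds, where $T$ is large in terms of $k$. Let $\ell(v)$ be the current total value of the pieces containing $v$, and let $Z=\{v:\ell(v)\ge1/2\}$. In each round, add $2n/(mT)$ times the law of the piece given by Lemma \ref{lem:random}.

We check that the lemma remains applicable. In one round $\ell(v)$ grows by $O_k(1/T)\le1/k$, and only if $v\notin Z$. So $\ell\le1$. The total value is at most $2n/m$, so $\sum\ell(v)\le4kn/m$. In one round $\sum\ell(v)^2$ grows by at most $\frac{2n}{mT}(2k^{0.7}+2)$. Hence $|Z|\le4\sum\ell(v)^2=O(k^{-1.3}n)$ throughout.

At the end the total value is $2n/m$, and the pieces through any two vertices have value $O_k(1/n)$. Lemma \ref{lem:kahn} finishes the proof.
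\end{proof}

\begin{lemma}\label{lem:join}
If \eqref{eq:room} holds, then $\cH\cong\cJ(n,t)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:useful} and \ref{lem:pack}, there is a $\delta$-partition $V_1,\dots,V_k$. By Lemmas \ref{lem:local} and \ref{lem:useful}, it suffices to extend any $t$ disjoint seeds to $t$ disjoint useful pieces. We do this one seed at a time, adding one vertex $v_j$ from each candidate set $C_j$. At most $(r+1)t$ vertices of $C_j$ lie in seeds or earlier pieces, so the rest of $C_j$ has measure at least $\delta^3/(2k)$. Choose the $v_j$ independently from these sets, according to $y$.

Let $A_{ij}$ be the event that $v_iv_j$ is not dense, and let $B_{ij}$ be the event that $\bar d(v_iv_j)>\delta/k$. By \eqref{eq:dense}, $\sum_j\Pr(A_{ij})\le2\delta$ for each $i$. Also
\[
\sum_{i\ne j}\Pr(B_{ij})\le\Bigl(\frac{2k}{\delta^3}\Bigr)^2\cdot\frac k\delta\cdot\frac{\delta^{10}}{k^2}=4\delta^3k .
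\]
So the set $I$ of indices $i$ with $\sum_j\Pr(B_{ij})\le\delta$ has size at least $k/2$. By Lemma \ref{lem:lll}, we can avoid all $A_{ij}$, and all $B_{ij}$ with $i,j\in I$.

The roots and the $v_j$ form the core of a piece. Dense pairs are rich, as they have $d\ge1-\delta-O(1/k)$. The other open pairs number at most $2k$ and have $d\ge\delta^3$. So the piece is good.

Let $i,j\in I$ be distinct. If $u\in V_l$ with $l\ne i,j$ is not absorbed by $v_iv_j$, then $\bar d(v_iv_ju)\ge1/2$. Such vertices $u$ have measure at most $2\delta/k$. By Markov's inequality, all vertices of $\bigcup V_l$ outside a set of measure $4\delta/k$ are absorbed by at least $\frac12\binom{|I|}2-k$ pairs. So the deficient vertices have measure at most $5\delta/k\le k^{-1.001}$, and the piece is useful.
\end{proof}

In the next three lemmas we assume that \eqref{eq:room} fails. Then $n-mt=O(n/k)$ and $t=\Theta(n/k^2)$. For $S\subseteq V$, let $\xi(S)$ be the weight of the non-edges inside $S$, and let $\beta(S)$ be the weight of the edges not inside $S$. By extremality,
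\begin{equation}\label{eq:clique}
\lp(K_{mt-1}^r)\le\lp(\cH)\le\lp(K_{|S|}^r)+\|\bx\|_1^r\bigl(\beta(S)-\xi(S)\bigr).
\end{equation}
We have $\lp(K^r_{N+1})-\lp(K^r_N)=\Theta(n^{rq-1})$ for $n/2\le N\le n$. So for $|S|\ge n/2$ there is $c_S=\Theta(1)$ with
\begin{equation}\label{eq:key}
\xi(S)+c_S(mt-1-|S|)/n\le\beta(S).
\end{equation}
A pair is \emph{fat} in an $r$-graph on $V$ if it lies in more than $mn^{r-3}$ edges. Such a pair extends to an edge avoiding any $m$ other vertices.

\begin{lemma}\label{lem:second}
Let $B=\{v:d(v)<\gamma^{1/4}\}$ and $X=V\setminus B$. Then $|X|=mt-1$, no copy of $\cF$ meets $B$, and every edge meeting $B$ has at most one vertex in $X$. Moreover, $d(v)\ge1-k^{-0.9}$ for all $v\in X$, and every $r$-subset of $X$ whose pairs are all fat is an edge.
\end{lemma}

\begin{proof}
We have $\beta(V\setminus Y)\le3r\gamma\,y(Y)=O(\gamma/k)$. Since \eqref{eq:room} fails, \eqref{eq:key} gives
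\[
\xi:=\xi(X)\le\xi(V\setminus Y)=O(\gamma/k).
\]
Put $s=mt-|X|$, so that $s\le|B|=O(n/k)$. Let $X_1=\{v\in X:d(v)<1-k^{-0.9}\}$ and $X_0=X\setminus X_1$. Then $y(X_1)\le2k^{0.9}\xi$.

Call a pair in $X$ \emph{poor} if $d<1/2$. The poor pairs have weight $O(\xi)$. Let $\nu(v)$ be the measure of the vertices forming a poor pair with $v$. A \emph{germ} is a set $C\subseteq X_0$ with $|C|\le k^{0.6}$ and $\sum_{v\in C}\nu(v)\le1/4$, together with edges expanding some of its pairs as in a piece, such that no open pair is poor.

\medskip\noindent\textbf{Claim 1.} \emph{A family of at most $t/2$ disjoint germs and copies of $\cF$, with at most $k^{-0.8}n$ vertices in all, covers fewer than $s$ vertices of $B$. In particular, $s\ge1$.}

\smallskip
Suppose not, and add empty germs until the family has $t$ members. Enlarge the set $C$ of each germ to $k+1$ vertices, one vertex at a time. Choose the next vertex according to $y$ among the unused $v\in X_0$ with $\nu(v)\le\gamma^{1/2}/k$ that form no poor pair, and at most $k^{0.2}$ non-rich pairs, with the current set.

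The vertices not rich to a given vertex of $X_0$ have measure at most $k^{-0.9}/\eta$. So by Markov's inequality, the excluded vertices have measure at most $1/4+O(\gamma^{1/2})$. If the germ was empty, their measure is $O(\gamma^{1/2})$. We obtain $t$ disjoint good pieces.

For $u\in X$, the pairs absorbing $u$ have weight at least $\gamma^{1/4}-\gamma$. Given the earlier pieces, each pair of a core grown from an empty germ is within total variation distance $O(\gamma^{1/2})$ of two samples. So it absorbs $u$ with probability at least $\gamma^{1/4}/2$. There are at least $t/2$ such cores. By Azuma's inequality and a union bound, in some outcome every $u\in X$ is absorbed by $\Omega(\gamma^{1/4}n)\ge2\alpha n$ open pairs. The set $E$ of Lemma \ref{lem:complete} then consists of uncovered vertices of $B$, so $|E|\le|B|-s=n-mt$. Hence $t\cF\subseteq\cH$, a contradiction. This proves Claim 1.

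\medskip
An edge that meets $B$ and avoids $X_1$ has \emph{type 1} if it has at most one vertex in $X$, and \emph{type 2} otherwise. Let $\beta_2$ be the weight of the edges of type 2. Those of type 1 have weight $O(k^{-2})$. The edges meeting both $B$ and $X_1$ have weight $O(y(X_1)/k)=o(\xi)$. So \eqref{eq:key} gives
\begin{equation}\label{eq:xis}
\xi+s/n=O(\beta_2+k^{-2}).
\end{equation}

\medskip\noindent\textbf{Claim 2.} \emph{We have $\beta_2=o(s/n)$, and hence $s=O(n/k^2)$. If $s=1$, there is no edge of type 2.}

\smallskip
The type 2 edges through a given vertex have weight $O(\gamma^{1/4}/n)$ if it lies in $B$, and $O(1/(kn))$ if it lies in $X$. A type 2 edge, with two of its vertices in $X_0$, is a germ. If $s\le t/2$, then by Claim 1 a maximal matching of type 2 edges has fewer than $s$ edges, and the claim follows.

Now let $s>t/2$, and suppose that $\beta_2\ge\gamma^{1/8}s/n$. Then $k^{-2}=O(s/n)$, and \eqref{eq:xis} gives $\xi=O(\gamma^{-1/8}\beta_2)$. Put $h=\lfloor k^{0.6}\rfloor$ and $l=\lceil3s/t\rceil=O(k^2s/n)$. We construct $\lfloor t/2\rfloor$ disjoint germs in turn, each with exactly $l$ edges, all of type 2. They have $O(n/k)$ vertices and cover at least $s$ vertices of $B$, which contradicts Claim 1.

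At any stage, the earlier germs contain $O(s)$ vertices of $B$ and $O(hs)$ vertices of $X$. So the type 2 edges avoiding them have weight at least $\beta_2/2$. Let $\Gamma$ be the graph of pairs in $X_0$ that are fat in the $r$-graph formed by these edges. The non-fat pairs account for weight $O(m/n)$, and $y(B)=O(1/k)$. Hence $w(\Gamma)=\Omega(k\beta_2)$.

For a list $C$ of $h$ samples, the quantity
\[
\#\{\text{pairs of }\Gamma\text{ in }C\}-h\cdot\#\{\text{poor pairs in }C\}-4h^2\sum_{v\in C}\nu(v)
\]
has mean $\Omega(h^2k\beta_2)-O(h^3\xi)=\Omega(k^{2.2}\beta_2)\ge l+1$. Repeated samples have probability $O_k(1/n)$. So the quantity is at least $l$ for some $h$-set $C$, and then $\sum_{v\in C}\nu(v)\le1/4$. Delete from $C$ one vertex of each poor pair, and all vertices lying in no pair of $\Gamma$. At least $l$ pairs of $\Gamma$ remain. Expanding $l$ of them by fatness gives the next germ. This proves Claim 2.

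\medskip
Let $\cH_1$ consist of the edges inside $X_0$ and the edges of type 1. A copy of $\cF$ in $\cH_1$ that meets $B$ has a core vertex in $B$, and each of the $k$ edges at this vertex has another vertex in $B$. Take a maximal family of disjoint such copies, and let $T$ be its vertex set. Since $s=O(n/k^2)$, Claim 1 applies to any $\lceil s/k\rceil$ or fewer of them. So the family has fewer than $s/k$ members, $|T|=O(ks)$ and $|T\cap B|\le s-1$.

Choose $B'$ with $T\cap B\subseteq B'\subseteq B$ and $|B'|=s-1$. Put $D=T\cup X_1\cup B'$, and let $\cH_2$ consist of the edges of $\cH_1$ avoiding $D$. Obtain $\cH'$ from $\cH_2$ by adding every $r$-subset of $X\cup B'$ in which all pairs disjoint from $D$ are fat in $\cH_2$.

Suppose that a copy of $\cF$ in $\cH'$ is not contained in $X\cup B'$. Then it has a core vertex in $B\setminus B'$. All edges at this vertex lie in $\cH_2$, so the core avoids $D$. By fatness, we can replace the edges outside $\cH_2$ one by one. This gives a copy in $\cH_2$ that meets $B$, contrary to maximality. As $|X\cup B'|=mt-1$, the $r$-graph $\cH'$ is $t\cF$-free.

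Let $\cH''$ consist of the edges of $\cH'$ avoiding $B'$. A pair in $X\setminus D$ that is not fat in $\cH_2$ has $d\le r\,y(B\cup D)+O(m/n)<1/2$. So such pairs have weight $O(\xi)$. Every edge of $\cH\setminus\cH''$ belongs to one of the following groups.
\begin{itemize}
\item Edges of type 2 and edges meeting $B'$. Their weight is $o(s/n)$.
\item Edges meeting $T\cap X$ that have type 1 or contain a non-fat pair in $X\setminus D$. Their weight is $O(ks/n)\cdot O(k^{-2}+\xi)=o(s/n)$.
\item Edges meeting $X_1$ that meet $B$ or contain a non-fat pair in $X\setminus D$. Their weight is $O(y(X_1)/k)$.
\end{itemize}
The first two groups are empty if $s=1$. On the other hand, for $v\in X_1\cup B'$, with probability $1-O(1/k)$, $r-1$ samples lie in $X$ and form an edge of $\cH'$ with $v$. By the definition of $X_1$, it follows that
\[
w(\cH'')\ge w(\cH)+\tfrac12k^{-0.9}y(X_1)-o\bigl((s-1)/n\bigr).
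\]

Now replace the entries of $\bx$ on $B'$ by $n^{-1/p}$. The edges of $\cH'$ meeting $B'$ then contribute at least $(r-o(1))\frac{s-1}n\|\bx\|_1^r$ to $P_{\cH'}$, and the new $p$-norm is at most $(1+\frac{s-1}n)^{1/p}$. Therefore
\begin{equation}\label{eq:gain}
\lp(\cH')\ge\bigl(1+(rq-o(1))|B'|/n\bigr)\lp(\cH).
\end{equation}
By extremality, $s=1$, and then $y(X_1)=0$. Since $y$ is positive on $X$ by Lemma \ref{lem:measure}, we get $D=\emptyset$ and $\cH=\cH_2\subseteq\cH'$. By positivity again, $\cH=\cH'$. This proves all assertions.
\end{proof}

From now on $X$ and $B$ are as in Lemma \ref{lem:second}, and $G$ is the graph of pairs that are fat in $\cH$. No $K_{k+1}$ in $G$ meets $B$. The next proof starts with the usual symmetrization for Lagrangians \cite{FR}.

\begin{lemma}\label{lem:value}
$\lp(\cH)=(1+O_k(n^{-1}))\max_a\lp(\cG(n,t,a))$.
\end{lemma}

\begin{proof}
The lower bound follows from extremality. Let $\cK$ consist of the $r$-cliques of $G$ that lie in $X$ or have at most one vertex in $X$. Then $w(\cH)\le P_{\cK}(y)+O_k(1/n)$. Put $b=y(B)=O(1/k)$ and $N=|X|$.

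The polynomial $P_{\cK}$ is linear under a transfer of mass between two nonadjacent vertices. So, by transfers within $X$ and within $B$, we obtain a vector $y'$ with $P_{\cK}(y')\ge P_{\cK}(y)$ whose supports in $X$ and in $B$ are both cliques. Let $a_1\ge\dots\ge a_N$ be its entries on $X$. Let $u_1\le\dots\le u_k$ be its nonzero entries on $B$, padded with zeros. We regard zero entries as isolated vertices. Let $g_i$ be the value of $e_{r-1}$ on $u$ with $u_i$ omitted, so that $g_1\ge\dots\ge g_k$. Let $h_j$ be its value on the entries of $u$ adjacent to the $j$th vertex of $X$. Then
\[
P_{\cK}(y')/r!=e_r(a)+e_r(u)+\sum_ja_jh_j .
\]

Any $l\le k$ vertices of $X$ have at most $k-l$ common neighbors among the $k$ positions of $u$, since no $K_{k+1}$ meets $B$. By Hall's theorem, they can be matched to distinct non-neighbors. Hence $h_1+\dots+h_l\le g_1+\dots+g_l$ for $l\le k$. Also, any $r-1$ positions of $u$ have at most $k-r+1$ common neighbors in $X$. So $\sum_jh_j\le(k-r+1)e_{r-1}(u)=\sum_ig_i$. By Abel summation,
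\[
P_{\cK}(y')/r!\le\Phi(a,u):=e_r(a)+e_r(u)+\sum_{i=1}^ka_ig_i .
\]

Maximize $\Phi$ over all nonnegative $a\in\mathbb R^N$ and $u\in\mathbb R^k$ with sums $1-b$ and $b$, in any order. Take a maximizer of least Euclidean norm. By averaging, the $a_j$ with $j>k$ are equal. As $b=o(1)$, maximality gives $r!\,e_r(a)=1-o(1)$, and so $\sum a_j^2=o(1)$.

For distinct $i,j\le k$, write $(a_i,a_j)=(\bar a+\theta,\bar a-\theta)$ and $(u_i,u_j)=(\bar u+\kappa,\bar u-\kappa)$. Let $a',u'$ be the vectors of the other entries. Then $e_{r-2}(a')=\Omega(1)$ and $e_{r-2}(u')=o(1)$. Replacing $\theta$ and $\kappa$ by $0$ increases $\Phi$ by at least
\[
\theta^2e_{r-2}(a')+(\kappa^2+2\theta\kappa)e_{r-2}(u')\ge(\theta+\kappa)^2e_{r-2}(u')\ge0 .
\]
Hence $a_1=\dots=a_k$ and $u_1=\dots=u_k=b/k$.

Let $\cG=\cG(n,t,\lfloor a_1N/(1-b)\rfloor)$, built on $X$ and $B$. Obtain $\bar y$ from $y$ by averaging over $X$ and over $B$. Its entries are $O(1/n)$, so $\bar y(A_i)=a_1+O(1/n)$ and $\bar y(B_i)=b/k+O(1/n)$. Consequently
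\[
P_{\cG}(\bar y)\ge r!\max\Phi-O_k(1/n)\ge w(\cH)-O_k(1/n).
\]
Since $\|\bar y\|_p\le\|y\|_p$, the upper bound follows.
\end{proof}

\begin{lemma}\label{lem:smallp}
If $p\le r$, then $\cH[X]$ is complete and $\beta(X)=O_k(n^{-r})$. If $p\le r-1$, then $\beta(X)=0$.
\end{lemma}

\begin{proof}
Let $M$ be the number of non-fat pairs in $X$. The $G$-neighbors in $X$ of a vertex $v\in B$ span no $K_k$. By Tur\'an's theorem, there are at most $k+\sqrt{2kM}$ of them. So the number of edges through $v$ that meet $X$ is at most
\[
(k+\sqrt{2kM})|B|^{r-2}+mn^{r-2}=O(\Delta n^{r-1}),\qquad\text{where }\Delta=\frac{\sqrt{M/k}+m}n=o(1).
\]
Let $\omega=\max_{v\in B}ny_v\le2$. Then $d(v)=O(\Delta\omega^{r-2}+(\omega/k)^{r-1})$ for all $v\in B$. By \eqref{eq:y}, the same bound holds for $\omega^{p-1}$. Since $\omega^{r-1}=O(\omega^{p-1})$, we get $\omega^{p-1}=O(\Delta\omega^{r-2})$, and so $\omega=O(\Delta)$. Hence $\beta(X)=O(\Delta^r)$. If $p\le r-1$, then $\omega^{r-2}=O(\omega^{p-1})$, which forces $\omega=0$ and $\beta(X)=0$.

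By Lemmas \ref{lem:measure} and \ref{lem:second}, $ny_v\ge1/2$ on $X$. So $\xi(X)=\Omega(M/n^2)$, and \eqref{eq:key} gives
\[
M/n^2=O(\Delta^3)=O(k^{-3/2}M/n^2)+O(m^3/n^3).
\]
Thus $M=0$. Hence $\cH[X]$ is complete by Lemma \ref{lem:second}, and $\Delta=m/n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
If $\cH\not\cong\cJ(n,t)$, then \eqref{eq:room} fails by Lemma \ref{lem:join}. Assertions (1)--(3) then follow from Lemmas \ref{lem:second}--\ref{lem:smallp} and \eqref{eq:clique}. In this case $\beta(X)=O(k^{-2})$, so
\begin{equation}\label{eq:size}
\lp(\cH)=\bigl((mt/n)^{rq}+O(k^{-2})\bigr)n^{rq}.
\end{equation}
Applying Lemma \ref{lem:measure} and \eqref{eq:mac} to the join itself gives $\lp(\cJ(n,t))=(\pi+O(k^{-2}))n^{rq}$.

Let $t_0$ be the least $t$ for which some extremal $r$-graph is not $\cJ(n,t)$. It exists, because $K^r_{mt-1}$ beats $\cJ(n,t)$ for $t=\lfloor n/m\rfloor$. Using \eqref{eq:size} at $t=t_0$, and comparing $\cJ(n,t)$ with $K_{mt-1}^r$ at $t=t_0-1$, we obtain
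\[
(mt_0/n)^{rq}=\pi+O(k^{-2})=1-\frac1k\binom r2+O(k^{-2}).
\]
This is the stated estimate for $t_0$.

It remains to show that the join is not extremal for any $t>t_0$. Suppose that $\cH\not\cong\cJ(n,t)$ is extremal for $t$, and that $m(t+1)\le n$. Choose $B'\subseteq B$ with $|B'|=m$. Delete the edges meeting $B'$, which have weight $o(m/n)$. Then add every $r$-subset of $X\cup B'$ whose pairs inside $X$ are all fat. These pairs remain fat after the deletion. So, as in the proof of Lemma \ref{lem:second}, all copies of $\cF$ in the new $r$-graph $\cH'$ lie in $X\cup B'$, and \eqref{eq:gain} holds. Thus $\cH'$ is $(t+1)\cF$-free and
\[
\lp(\cH')\ge(1+\Omega(m/n))\lp(\cJ(n,t)).
\]
On the other hand, deleting a vertex of $K_t^r$ from $\cJ(n,t+1)$ leaves a subgraph of $\cJ(n,t)$. By Lemma \ref{lem:measure}, this gives $\lp(\cJ(n,t+1))\le(1+O(1/n))\lp(\cJ(n,t))$. Since $m$ is large, $\cJ(n,t+1)$ is not extremal. Induction from $t_0$ completes the proof.
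\end{proof}

\end{document}
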